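# Phase separation in a fractured material: the Γ-limit for all ratios of the length scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stinson and Wittig computed the Γ-limit of a Cahn–Hilliard energy of width ε coupled to an Ambrosio–Tortorelli energy of width δ in linear elasticity. They assumed ε/δ → 0 and a "non-mixing" condition on the coupling. We remove both assumptions and determine the limit along every sequence (ε,δ) → 0, for vector-valued concentrations with any finite number of phases. In particular, we find the necessary and sufficient scaling for their theorem.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz open set. For a concentration $c\in H^1(\Omega;K)$, a displacement $u\in W^{1,p}(\Omega;\mathbb R^d)$ and a damage variable $z\in H^1(\Omega;[0,1])$, set $E_n=\mathrm{El}_n+F_n(\,\cdot\,;\Omega)$, where

$$\mathrm{El}_n(c,u,z)=\int_\Omega(\psi(z)+\eta_n)\,f(c,e(u))\,dx,$$

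$$F_n(c,z;U)=\int_U\Big[\phi_n(z)\Big(\frac{W(c)}{\varepsilon_n}+\varepsilon_n|\nabla c|^2\Big)+\frac{V(z)}{\delta_n}+\delta_n|\nabla z|^2\Big]dx,\qquad \phi_n=\phi+\lambda_n .$$

For other measurable triples set $E_n=+\infty$. Write

$$h(s)=2\int_s^1\sqrt V,\qquad G=2h(0).$$

### 1.1 Known results

The two parts of the energy are well understood separately. For phase transitions see Modica [M] and, for several phases, Baldo [B]. For brittle fracture see Ambrosio–Tortorelli [AT] and, in linear elasticity, Chambolle [C], Iurlano [I] and Chambolle–Crismale [CC1].

For the coupled energy, the best result I know is that of Stinson and Wittig [SW, Theorems 3.1 and 3.2]. There $c$ is scalar, $W$ has wells $0,1$ and at least linear growth, and $f(c,\xi)=\mathbb C(\xi-ce_0):(\xi-ce_0)$. Moreover $\psi=z^2$, $\eta_n=\delta_n^2$, $V$ is $C^2$ and nonincreasing, and $\phi$ is nondecreasing with $\phi(0)=0$. Put $\alpha=2\int_0^1\sqrt W$. They assume $\varepsilon_n/\delta_n\to0$ and the non-mixing condition

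$$\alpha\le 2h(s)+\phi(s)\,\alpha\quad\text{for all }s\in[0,1],\tag{NM}$$

and prove Γ-convergence to

$$E^{SW}(c,u)=\int_\Omega f(c,e(u))\,dx+\alpha\,\mathcal H^{d-1}(J_c\setminus J_u)+G\,\mathcal H^{d-1}(J_u).$$

Their remarks state variants with $\phi(0)>0$, with other $\psi,\eta_n$, and with a mass constraint, all under the same two assumptions.

The first assumption excludes $\varepsilon_n=\delta_n$. The second forces $1-\phi(s)=o(1-s)$ as $s\to1$, so it excludes $\phi(z)=z$ and $\phi(z)=z^2$, whatever $V$ is.

### 1.2 Hypotheses

We assume only the following.

* $K\subset\mathbb R^m$ is closed and convex. The function $W:K\to[0,\infty)$ is continuous, has zero set $\mathcal W=\{w_1,\dots,w_N\}$, and is bounded away from $0$ outside a bounded set.
* $V,\phi,\psi:[0,1]\to[0,\infty)$ are continuous, and $V$ vanishes exactly at $1$. The functions $\phi,\psi$ are positive on $(0,1]$, with $\phi(1)=\psi(1)=1$ and $\psi(0)=0$.
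* $p\in(1,\infty)$, and $f:K\times\mathbb R^{d\times d}_{\rm sym}\to[0,\infty)$ is continuous and convex in its second variable. For every $R$ there is $C_R$ with $|\xi|^p/C_R-C_R\le f(c,\xi)\le C_R(1+|\xi|^p)$ for $|c|\le R$.
* $\varepsilon_n,\delta_n>0$ and $\lambda_n,\eta_n\ge0$ tend to $0$, and $\eta_n/\delta_n^{p-1}\to0$.

The condition on $\eta_n$ is the usual one for a brittle limit; a larger residual stiffness leads to other models [FI].

After passing to a subsequence, we can always assume that

$$\rho_n:=\varepsilon_n/\delta_n\to\rho\in[0,\infty],\qquad\text{and, if }\rho=\infty,\quad \rho_n\phi_n(0)\to\kappa\in[0,\infty].\tag{1}$$

### 1.3 The surface tensions

Let $d_W(b,b')$ be the infimum of $\int2\sqrt{W(y)}\,|y'|$ over Lipschitz curves in $K$ from $b$ to $b'$. This is a continuous metric, and $d_W$-bounded sets are bounded. Put $\alpha_{ij}=d_W(w_i,w_j)$. We define the cost $\sigma_{ij}$ of an intact interface and the cost $\gamma_{ij}$ of a cracked one.

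**Case $\rho=0$.** Set

$$\sigma_{ij}=\min_{s\in[0,1]}\{2h(s)+\phi(s)\alpha_{ij}\},\qquad \gamma_{ij}=G+\alpha_{ij}\min\phi .$$

**Case $0<\rho<\infty$.** For Lipschitz curves $(c,z)$ in $K\times[0,1]$ define the length

$$\mathscr L_\rho(c,z)=\int2\sqrt{\big(\phi(z)W(c)/\rho+V(z)\big)\big(\rho\,\phi(z)|c'|^2+|z'|^2\big)}\,dt .$$

Then $\sigma_{ij}$ is the infimum of $\mathscr L_\rho$ over curves from $(w_i,1)$ to $(w_j,1)$, and $\gamma_{ij}$ is the infimum over those that meet $\{z=0\}$.

**Case $\rho=\infty$.** Put $k=2\sqrt{\kappa V(0)}$, with the convention $\infty\cdot0=0$. A *chain with $l\ge0$ cracks* is a list of points $b_0^+=w_i$, $b_1^\pm,\dots,b_l^\pm$, $b_{l+1}^-=w_j$ in $K$. Its cost is

$$\sum_{q=0}^l d_W(b_q^+,b_{q+1}^-)+\sum_{q=1}^l\big(G+k|b_q^+-b_q^-|\big).$$

Then $\sigma_{ij}$ is the infimum of the cost over all chains, and $\gamma_{ij}$ is the infimum over chains with $l\ge1$.

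In every case these numbers are finite and symmetric in $i,j$, and

$$\sigma_{ij}\le\min\{\alpha_{ij},\gamma_{ij}\},\qquad\gamma_{ij}\ge\gamma_{ii}=G.$$

If $\phi(0)=0$ and either $\rho<\infty$ or $\kappa=0$, then changing $c$ at $z=0$ is free, so $\gamma_{ij}=G$.

Write $\sigma(w_i,w_j)=\sigma_{ij}$, and likewise for $\gamma$. For $c\in BV(\Omega;\mathcal W)$ and a rectifiable set $S\subset\Omega$, let

$$\mathcal S(c,S)=\int_{J_c\cup S}g\,d\mathcal H^{d-1},\qquad g=\begin{cases}\sigma(c^-,c^+)&\text{on }J_c\setminus S,\\ \gamma(c^-,c^+)&\text{on }J_c\cap S,\\ G&\text{on }S\setminus J_c.\end{cases}\tag{2}$$

Define

$$E(c,u,z)=\int_\Omega f(c,e(u))\,dx+\mathcal S(c,J_u)$$

if $c\in BV(\Omega;\mathcal W)$, $u\in GSBD^p(\Omega)$ and $z=1$ a.e. Otherwise set $E=+\infty$.

### 1.4 Results

Let $\mathcal P=(P_l)$ be a Caccioppoli partition of $\Omega$, and write $\partial^*\mathcal P=\Omega\cap\bigcup_l\partial^*P_l$. We say that $u_n\to u$ *modulo $\mathcal P$* if there are infinitesimal rigid motions $a_n^l$ such that

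$$u_n-\sum_la_n^l\chi_{P_l}\to u\ \text{ in measure},\qquad |a_n^l-a_n^{l'}|\to\infty\ \text{ a.e. for }l\ne l'.$$

**Theorem 1.** Under the hypotheses of §1.2 and (1), $E_n$ Γ-converges to $E$ with respect to convergence in measure. Moreover:

1. If $\sup_nE_n(c_n,u_n,z_n)<\infty$, then along a subsequence $z_n\to1$ and $c_n\to c\in BV(\Omega;\mathcal W)$ in measure, and $u_n\to u\in GSBD^p(\Omega)$ modulo some $\mathcal P$.
2. For every sequence converging in this sense,
$$\liminf_nE_n(c_n,u_n,z_n)\ge\int_\Omega f(c,e(u))\,dx+\mathcal S(c,J_u\cup\partial^*\mathcal P).$$

The theorem of [SW] is the two-phase case with $\rho=0$ and (NM). The other regimes, the case where (NM) fails, and the multiphase case are new. Without (1), $E_n$ Γ-converges exactly when all subsequential regimes give the same tensions.

**Corollary 2.** Let $K=\mathbb R$, $\mathcal W=\{0,1\}$ and $\phi(0)=0$. Write $\sigma^\rho$ for $\sigma_{12}$ in the regime $\rho<\infty$. In (a) and (b) we do not assume (1).

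(a) If (NM) holds, then $E_n$ Γ-converges to $E^{SW}$ **if and only if** $\lambda_n\varepsilon_n/\delta_n\to0$. In particular, if $\lambda_n=O(\delta_n)$, no relation between $\varepsilon_n$ and $\delta_n$ is needed.

(b) Let $\phi(z)=z^a$ with $a>0$, let $V(z)\le C(1-z)^2$, and let $\alpha\le G$. Then $\sigma^0<\sigma^\rho<\alpha$ for all $0<\rho<\infty$. Moreover, $E_n$ Γ-converges to $E^{SW}$ if and only if $\varepsilon_n/\delta_n\to\infty$ and $\lambda_n\varepsilon_n/\delta_n\to0$.

(c) If $\rho=\infty$ and the superlevel sets of $W|_{[0,1]}$ are intervals, then
$$\gamma_{12}=G+2\int_0^1\min\big\{\sqrt{W(s)},\sqrt{\kappa V(0)}\big\}\,ds,\qquad\sigma_{12}=\min\{\alpha,\gamma_{12}\}.$$

So for the standard choices in (b), the energy $E^{SW}$ arises only in the regime opposite to the one treated in [SW].

**Corollary 3.** Let $d\ge2$, let $K$ be the convex hull of $\mathcal W$, and let $\bar m$ lie in the relative interior of $K$. Then Theorem 1 remains true if $E_n$ and $E$ are restricted to $\int_\Omega c=\bar m|\Omega|$. The constrained infima converge, and almost minimizers subconverge, in the sense of Theorem 1, to constrained minimizers of $E$.

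The main difficulty is the upper bound. Joining optimal profiles crudely along a set of codimension two can cost $\max(\varepsilon,\delta)^2/\min(\varepsilon,\delta)$, which need not vanish. Also, the unweighted Cahn–Hilliard energy of an optimal profile may be unbounded. We therefore cut the profiles off tangentially over a distance independent of $n$, first in $c$ and only then in $z$. This construction needs no density theorem for partitions.

## 2. Tools

We use the standard theory of $BV$ [AFP] and $GSBD$ [DM], and two theorems of Chambolle and Crismale. For $d=1$ both are elementary, and the variable $x'$ in Section 5 is absent.

**Theorem A** [CC2, Theorem 1.1]. If $v_n\in GSBD^p(\Omega)$ and $\|e(v_n)\|_{L^p}+\mathcal H^{d-1}(J_{v_n})$ is bounded, then a subsequence converges modulo some $\mathcal P$ to some $v\in GSBD^p(\Omega)$, and $e(v_n)\rightharpoonup e(v)$ in $L^p$.

This implies a *closure property*: if such a sequence converges in measure to $\tilde v$, then $\tilde v\in GSBD^p(\Omega)$ and $e(v_n)\rightharpoonup e(\tilde v)$. Indeed, $a_n^l$ then converges whenever $|P_l|>0$, so there is only one such piece.

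**Theorem B** [CC1, Theorem 1.1]. For $u\in GSBD^p(\Omega)$ there are $v_n\in SBV^p\cap L^\infty(\Omega;\mathbb R^d)$ with $v_n\to u$ in measure, $e(v_n)\to e(u)$ in $L^p$, and $\mathcal H^{d-1}(J_{v_n}\triangle J_u)\to0$. Each $J_{v_n}$ is closed in $\Omega$ and contained in a finite union of closed pieces of $C^1$ hypersurfaces, and $v_n\in W^{1,\infty}(\Omega\setminus J_{v_n})$.

We often write $\varepsilon,\delta$ for $\varepsilon_n,\delta_n$. Young's inequality gives

$$F_n(c,z;U)\ge\int_U\Big(2\phi(z)\sqrt{W(c)}\,|\nabla c|+2\sqrt{V(z)}\,|\nabla z|\Big).\tag{3}$$

On an interval this has the following consequence.

$(\ast)$ If $F_n(c_n,z_n)$ is bounded, $\phi(z_n)$ is bounded away from $0$, and $c_n$ is bounded at one endpoint, then $c_n$ is uniformly bounded.

## 3. The one-dimensional problem

**Lemma 4.** Let $(c_n,z_n)\in H^1(I;K\times[0,1])$ on a compact interval $I$, with endpoint values converging to $(w_i,1)$ and $(w_j,1)$. Then $\Lambda:=\liminf F_n(c_n,z_n;I)\ge\sigma_{ij}$. If also $\min_Iz_n\to0$, then $\Lambda\ge\gamma_{ij}$.

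*Proof.* We may assume that $F_n\to\Lambda<\infty$, and we pass to subsequences freely. Let $s_n$ minimize $\phi$ on $z_n(I)$, with $s_n\to s_*$. By (3),

$$\Lambda\ge\phi(s_*)\alpha_{ij}+2h(s_*),\qquad\text{and}\qquad\Lambda\ge\phi(s_*)\alpha_{ij}+G\ \text{ if }\min z_n\to0.\tag{4}$$

This settles the case $\rho=0$.

*Case $0<\rho<\infty$.* Since $\phi_n\ge\phi$, Young's inequality gives
$$F_n\ge\min\{\rho_n/\rho,\rho/\rho_n\}\,\mathscr L_\rho(c_n,z_n).$$
An $H^1$ curve can be reparametrized to be Lipschitz without changing its length. Joining its endpoints to $(w_i,1)$ and $(w_j,1)$ by segments adds length $o(1)$. Hence $\Lambda\ge\sigma_{ij}$.

Suppose $\min z_n\to0$. If $\phi(0)=0$, then $\gamma_{ij}=G$ and (4) applies. If $\phi(0)>0$, then $c_n$ is bounded by $(\ast)$. A vertical detour from the lowest point of the curve to $\{z=0\}$ and back then has length $o(1)$. So $\Lambda\ge\gamma_{ij}$.

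*Case $\rho=\infty$.* Fix $\tau\in(0,\frac12)$. An *excursion* is a component of $\{z_n<1-\tau\}$ on which $z_n$ takes a value below $1-2\tau$. By (3), each excursion costs at least $h(1-2\tau)-h(1-\tau)>0$. So we may assume that their number is independent of $n$. List them in order as $I_n^q$, and let $b_{q,n}^-,b_{q,n}^+$ be the values of $c_n$ at the ends of $I_n^q$. We may also assume that each $q$ is either *deep* ($\inf_{I_n^q}z_n\to0$) or *shallow* ($\inf_n\inf_{I_n^q}z_n>0$).

The $V$ term gives $|I_n^q|\le C_\tau\delta$. By Cauchy–Schwarz, for each $s>0$,

$$\int_{I_n^q\cap\{z_n\ge s\}}|c_n'|\le C_{s,\tau}\sqrt{\delta/\varepsilon}\to0.\tag{5}$$

In particular $|b_{q,n}^+-b_{q,n}^-|\to0$ for shallow $q$.

If $\kappa=0$ and some $q$ is deep, then (4) gives $\Lambda\ge G=\gamma_{ij}\ge\sigma_{ij}$, and we are done. So for deep $q$ we may assume $\kappa>0$. Fix $0<\kappa'<\kappa$ and $0<s<1-\tau$. For large $n$ we have $\rho_n\phi_n\ge\kappa'$ on $[0,1]$, because either $\min\phi>0$ or $\phi_n\ge\phi_n(0)$.

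On $\{z_n\ge s\}$ use (3). On $\{z_n<s\}$ use instead
$$\varepsilon\phi_n(z_n)|c_n'|^2+V(z_n)/\delta\ge2\sqrt{\kappa'V(z_n)}\,|c_n'|.$$
With (5), this gives for deep $q$

$$F_n(c_n,z_n;I_n^q)\ge2\big(h(s)-h(1-\tau)\big)+2\sqrt{\kappa'\min\nolimits_{[0,s]}V}\;|b_{q,n}^+-b_{q,n}^-|-o(1).\tag{6}$$

On each interval complementary to the excursions, $\phi(z_n)\ge\phi_\tau:=\min_{[1-2\tau,1]}\phi>0$. The energy there is at least $\phi_\tau$ times the $d_W$-distance between the endpoint values of $c_n$.

By induction on $q$, these estimates show that all $b_{q,n}^\pm$ are bounded, so we may assume that they converge. Add the estimates and let $n\to\infty$, then $s\to0$ and $\kappa'\uparrow\kappa$. Remove the shallow indices using the triangle inequality for $d_W$. We obtain

$$\Lambda\ge\min\{\phi_\tau,\,1-2h(1-\tau)/G\}\cdot(\text{cost of a chain with }l\text{ cracks}),$$

where $l$ is the number of deep indices. If $\min z_n\to0$, then $l\ge1$. Letting $\tau\to0$ finishes the proof. ∎

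**Lemma 5.** Let $\zeta>0$. There is $L\ge1$ such that for each $i,j$, each type (*intact* or *cracked*) and all large $n$, there are Lipschitz profiles $(Y_n,Z_n):\mathbb R\to K\times[0,1]$ and numbers $\tau_n\to0$ with the following properties.

* **(P1)** $|Y_n|\le L$. Also $Y_n=w_i$ for $t\le\tau_n-L\varepsilon$, $Y_n=w_j$ for $t\ge\tau_n+L\varepsilon$, and $|Y_n'|\le L/\varepsilon$ a.e. on $\{Z_n>0\}$.
* **(P2)** $Z_n=1$ for $|t|\ge L(\varepsilon+\delta)$, $|\{Z_n<1\}|\le L\delta$, and $|Z_n'|\le L/\delta$.
* **(P3)** $\limsup F_n(Y_n,Z_n;\mathbb R)$ is at most $\sigma_{ij}+\zeta$ for the intact type and $\gamma_{ij}+\zeta$ for the cracked type.
* **(P4)** For the cracked type, $Z_n=0$ on $[-\delta/L,\delta/L]$.

*Proof.* We use the reparametrization of [M, B]. Along a Lipschitz curve, let $P\ge0$ be a bounded potential term and $T\ge0$ a bounded term quadratic in the velocity. For $\vartheta>0$, make the bi-Lipschitz change of parameter $dt/ds=\sqrt{(T+\vartheta)/(P+\vartheta)}$. The action, that is, the integral of the sum of the two terms, is then at most $2\int\sqrt{(P+\vartheta)(T+\vartheta)}\,ds$.

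So the action can be made arbitrarily close to the length $2\int\sqrt{PT}$, on a bounded interval. We can also make the curve pause briefly at any of its points, at arbitrarily small cost. Below, all such errors are chosen to total less than $\zeta$.

*Case $\rho=0$.* Choose $Y$ from $w_i$ to $w_j$, locally constant outside a bounded interval, with $\int(W(Y)+|Y'|^2)$ close to $\alpha_{ij}$. Choose $Z$, equal to $1$ outside a bounded interval, as follows.

For the intact type, let $s$ attain the minimum defining $\sigma_{ij}$. Let $Z$ go down to $s$, pause around a time $t_*$, and return, with $\int(V(Z)+|Z'|^2)$ close to $2h(s)$. For the cracked type, let $s$ minimize $\phi$. Let $Z$ go down to $0$ and return, with action close to $G$, pausing at the value $0$ around $t=0$ and at the value $s$ around some $t_*$.

Put $\tau_n=\delta t_*$, $Z_n(t)=Z(t/\delta)$ and $Y_n(t)=Y((t-\tau_n)/\varepsilon)$. For large $n$ we have $Z_n=s$ throughout the transition of $Y_n$, which gives (P3).

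*Case $0<\rho<\infty$.* Reparametrize an almost minimizing curve using $P=\phi W/\rho+V$ and $T=\rho\phi|c'|^2+|z'|^2$. For the cracked type, insert a pause on $\{z=0\}$ around $t=0$. Extend by constants to get $(Y,Z)$, and put $(Y_n,Z_n)(t)=(Y,Z)(t/\delta)$ and $\tau_n=0$. The energies converge to the action of $(Y,Z)$.

*Case $\rho=\infty$.* Take an almost minimizing chain and concatenate pieces of three kinds.

* With $z=1$, move $c$ from $b_q^+$ to $b_{q+1}^-$ by a fixed profile at scale $\varepsilon$. The limiting cost is close to $d_W(b_q^+,b_{q+1}^-)$.
* With $c=b_q^-$, move $z$ from $1$ to $0$ by a fixed profile at scale $\delta$. Likewise, with $c=b_q^+$, move $z$ from $0$ to $1$. The $W$ term is $O(\delta/\varepsilon)$, so each limiting cost is close to $G/2$.
* Between these two, with $z=0$, move $c$ affinely from $b_q^-$ to $b_q^+$ over a length $T_q\delta$. This costs
$$T_qV(0)+\rho_n\phi_n(0)|b_q^+-b_q^-|^2/T_q+O(\delta/\varepsilon).$$
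For a suitable fixed $T_q>0$, the limit is close to $k|b_q^+-b_q^-|$. (If $\kappa=\infty$, then $b_q^+=b_q^-$.)

Place the origin in the concatenated interval, at the centre of a piece of the third kind if there is one. Put $\tau_n=0$.

In all three cases (P1), (P2) and (P4) hold by construction once $L$ is large. ∎

## 4. Compactness and the lower bound

As in [SW], we cut out a bad set, apply Theorem A, and slice. Let $E_n(c_n,u_n,z_n)\le C$.

### 4.1 Compactness

The potential terms give $z_n\to1$, and then $\operatorname{dist}(c_n,\mathcal W)\to0$, in measure. Choose $R>\max_i|w_i|$ such that $W$ is bounded away from $0$ on $\{|c|\ge R\}$. Put

$$\Theta_n=\min\{1,\ (4z_n-1)^+,\ (R+1-|c_n|)^+\}.$$

Then $\Theta_n\to1$ in measure, and

$$|\nabla\Theta_n|\le4|\nabla z_n|\chi_{\{z_n\le1/2\}}+|\nabla c_n|\chi_{\{z_n\ge1/4,\ |c_n|\ge R\}}.$$

By (3), $\Theta_n$ is bounded in $W^{1,1}$.

Let $\pi_i\in C_c^\infty(\mathbb R^m)$ equal $1$ near $w_i$ and $0$ near the other wells. Since $|\nabla\pi_i|\le C\sqrt W$ on $K$, the functions $\Theta_n\pi_i(c_n)$ are also bounded in $W^{1,1}$. Along a subsequence they converge a.e. to $BV$ functions. It follows that $c_n\to c\in BV(\Omega;\mathcal W)$ in measure.

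By the coarea formula, there are $s_n\in(0,\frac12)$ such that the sets $A_n=\{\Theta_n>s_n\}$ have bounded perimeter. We have $|\Omega\setminus A_n|\to0$, and $z_n\ge\frac14$ and $|c_n|\le R+1$ on $A_n$. Hence $u_n\chi_{A_n}$ satisfies the hypothesis of Theorem A, which proves assertion 1.

If $u_n$ itself converges in measure, its limit lies in $GSBD^p$ by the closure property. So the Γ-liminf inequality will follow from assertion 2 with the trivial partition.

To prove assertion 2, pass to a subsequence that realizes the liminf, assumed finite, and along which all convergences hold a.e.

### 4.2 The bulk term

Apply the closure property to $(u_n-a_n^l)\chi_{A_n\cap P_l}$ for each $l$. This gives $\chi_{A_n}e(u_n)\rightharpoonup e(u)$ in $L^p(\Omega)$.

Let $\check c_n=c_n$ on $A_n$ and $\check c_n=w_1$ elsewhere. Then $(\chi_{A_n}\psi(z_n),\check c_n)\to(1,c)$ in $L^1$. Ioffe's theorem [AFP, Theorem 5.8] yields

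$$\liminf\mathrm{El}_n\ge\liminf\int_\Omega\chi_{A_n}\psi(z_n)f(\check c_n,\chi_{A_n}e(u_n))\ge\int_\Omega f(c,e(u)).$$

### 4.3 The surface term

Let $S=J_u\cup\partial^*\mathcal P$, let $\nu$ be a unit normal to $J_c\cup S$, and let $g$ be as in (2). After passing to a subsequence, the following hold on the line $t\mapsto y+t\xi$, for a.e. $\xi\in\mathbb S^{d-1}$ and a.e. $y\in\xi^\perp$.

* **(S1)** The restrictions of $c_n,u_n,z_n$ are Sobolev functions, the assumed convergences hold a.e., and $(u_n\cdot\xi)'=e(u_n)\xi\cdot\xi$.
* **(S2)** The line meets $J_c\cup S$ in finitely many points. The restriction of $c$ jumps exactly at the points of $J_c$, between the values $c^\pm$. At each point of $J_u$ the function $u\cdot\xi$ jumps, and at each point of $\partial^*\mathcal P$ some $\chi_{P_l}$ jumps.
* **(S3)** Each $a_n^l\cdot\xi$ is constant, and $|(a_n^l-a_n^{l'})\cdot\xi|\to\infty$ for $l\ne l'$.

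For (S2) see [AFP, Theorem 3.108] and [DM, Theorem 8.1]. In (S3), constancy follows from skew-symmetry. For the divergence we argue as in [CC2]. The norms of the affine maps $a_n^l-a_n^{l'}$ diverge. Along a diagonal subsequence, the normalized maps converge to nonzero affine maps $a^{ll'}$. For $\xi$ outside a proper subspace, $a^{ll'}\cdot\xi$ is a nonzero affine function, constant in the direction $\xi$. It is therefore nonzero for a.e. $y$.

Fix such a line and an open set $U\subset\Omega$. Let $F_n^y$ be the one-dimensional energy $F_n$ on the section of $U$, and let $\mathrm{El}_n^y$ be the integral of the elastic density over that section. We claim that for every $\vartheta>0$,

$$\liminf_n\,(F_n^y+\vartheta\,\mathrm{El}_n^y)\ge\sum_{t:\ y+t\xi\in U\cap(J_c\cup S)}g(y+t\xi).\tag{7}$$

Take a subsequence realizing the liminf, assumed finite. Surround the finitely many points in the sum by disjoint compact intervals in the section, at whose endpoints $(c_n,z_n)$ converges to $(c,1)\in\mathcal W\times\{1\}$. By Lemma 4 and $\gamma_{ii}=G$, it suffices to show that $\min_Iz_n\to0$ for each interval $I$ around a point of $S$.

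Suppose instead that $z_n\ge s>0$ on $I$ along a subsequence. Then $c_n$ is bounded on $I$ by $(\ast)$, so $(u_n\cdot\xi)'$ is bounded in $L^p(I)$. Thus the functions $u_n\cdot\xi$ have bounded Hölder seminorms on $I$. By (S1) and (S3), almost all of $I$ lies in a single $P_l$, and $u\cdot\xi$ is continuous on $I$. This contradicts (S2) and proves (7).

Integrate (7) over $y$, use Fatou's lemma and the area formula, and let $\vartheta\to0$. This gives

$$\liminf_nF_n(c_n,z_n;U)\ge\int_{U\cap(J_c\cup S)}g\,|\nu\cdot\xi|\,d\mathcal H^{d-1}.$$

Let $\mu$ be a weak* limit of the measures $F_n(c_n,z_n;\cdot)$. Approximating open sets from inside, we get $\mu\ge g|\nu\cdot\xi|\,\mathcal H^{d-1}\llcorner(J_c\cup S)$. Taking the supremum of these densities over a countable dense set of admissible $\xi$ gives $\mu(\Omega)\ge\mathcal S(c,S)$. Assertion 2 follows. ∎

## 5. The upper bound

Let $E''$ be the Γ-limsup of $E_n$. It is lower semicontinuous for convergence in measure, which is metrizable. Fix $c\in BV(\Omega;\mathcal W)$ and $u\in GSBD^p(\Omega)$. We must show that $E''(c,u,1)\le E(c,u,1)$.

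Fix $\zeta>0$ and the profiles of Lemma 5, and then fix $\theta\in(0,\frac18)$. **In this section $C$ may depend on the data, on $c,u$ and on $\zeta,L$, but not on $\theta$ or $n$.** Statements involving $n$ hold for $n$ large, depending on $\theta$.

### Step 1. Regularizing the displacement

Approximate $u$ by Theorem B. Extend the approximation to an $SBV^p\cap L^\infty$ function on a ball containing $\overline\Omega$, using local reflections and a partition of unity as in [AFP, Proposition 3.21]. This creates no jump on $\partial\Omega$, up to an $\mathcal H^{d-1}$-null set. Apply Theorem B again on the ball, call the result $v$, and put $M=J_v\cap\overline\Omega$.

Then $M$ is compact and $v\in W^{1,\infty}(\Omega\setminus M)$. The set $M$ lies in a finite union $\Gamma$ of rotated graphs of $1$-Lipschitz functions on $\mathbb R^{d-1}$. We can arrange that

$$\mathcal H^{d-1}(M\triangle J_u)+\|e(v)-e(u)\|_{L^p(\Omega)}+\int_\Omega\min\{1,|v-u|\}\le\theta.\tag{8}$$

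### Step 2. Covering most of the interfaces

Let $S=J_c\cup(M\cap\Omega)$, and let $g$ be the density of $\mathcal S(c,M\cap\Omega)$ in (2). For $\mathcal H^{d-1}$-a.e. $x_0\in S$, there are arbitrarily small balls $B=B(x_0,r)\Subset\Omega$ with the following properties.

* **(B1)** $r\le\theta$ and $\mathcal H^{d-1}(S\cap\partial B)=0$. If $x_0\notin M$, then $B\cap M=\emptyset$.
* **(B2)** In suitable orthonormal coordinates $(x',x_d)$ centred at $x_0$, there is $H\in C^1(\mathbb R^{d-1})$ with $H(0)=0$ and $|\nabla H|\le\theta$ such that, with $t(x)=x_d-H(x')$,
$$\mathcal H^{d-1}\big(B\cap(S\triangle\{t=0\})\big)\le\theta r^{d-1}.$$
* **(B3)** Let $w_i,w_j$ be the one-sided limits of $c$ at $x_0$, possibly equal. Let $c_B=w_i$ on $\{t<0\}$ and $c_B=w_j$ on $\{t>0\}$. Then $\int_{\partial B}|c-c_B|\,d\mathcal H^{d-1}\le\theta r^{d-1}$.
* **(B4)** With $\omega_{d-1}$ the volume of the unit ball of $\mathbb R^{d-1}$,
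$$\omega_{d-1}r^{d-1}(g(x_0)+\zeta)\le(1+\theta)\int_{S\cap B}(g+\zeta)\,d\mathcal H^{d-1}.$$

Indeed, (B2) and (B4) hold for all small $r$, by rectifiability and differentiation of measures. Property (B3) holds for a set of radii of positive measure in every interval $(0,r_0)$, because $\int_{B(x_0,r)}|c-c_B|=o(r^d)$.

By the Vitali–Besicovitch theorem, finitely many such balls with disjoint closures cover $S$ up to $\mathcal H^{d-1}$-measure $\theta$. By (B4), $\sum_Br_B^{d-1}\le C$. Let $\hat c=c_B$ in each $B$ and $\hat c=c$ elsewhere. Put

$$\Sigma_B=\{t=0,\ |x'|<(1-4\theta)r_B\},\qquad\Sigma=\bigcup_B\Sigma_B.$$

Then $\hat c\in BV(\Omega;\mathcal W)$. From (B1)–(B3) and (8),

$$|\{\hat c\ne c\}|+\mathcal H^{d-1}(J_{\hat c}\setminus\Sigma)+\mathcal H^{d-1}(M\setminus\Sigma)\le C\theta.\tag{9}$$

### Step 3. A rough approximation of $\hat c$

Consider the cubes of the lattice $\varepsilon\mathbb Z^d$ that meet $\Omega$. Label each of their vertices $a$ by a well that $\hat c$ takes on at least a fraction $1/N$ of $\Omega\cap B(a,2\sqrt d\,\varepsilon)$. Since $\Omega$ is Lipschitz, this portion has measure at least $\varepsilon^d/C$.

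Let $\bar c_n$ be the multilinear interpolation of the labels. It is $K$-valued and bounded, $|\nabla\bar c_n|\le C/\varepsilon$, and $\bar c_n\to\hat c$ a.e. If $\hat c$ is constant on $B(x,3\sqrt d\,\varepsilon)\subset\Omega$, then $\bar c_n(x)$ equals that constant.

Let $T_n$ be the part of $\Omega$ covered by cubes whose labels are not all equal. Extend $\hat c$ to a function in $BV(\mathbb R^d;\mathbb R^m)$ with $|D\hat c|(\partial\Omega)=0$. For $x\in T_n$, Poincaré's inequality gives $|D\hat c|(B(x,3\sqrt d\,\varepsilon))\ge\varepsilon^{d-1}/C$. Integrating over $x$ and using Fubini's theorem, we get

$$\limsup_n\frac{|T_n\cap A|}{\varepsilon}\le C\,\mathcal H^{d-1}(J_{\hat c}\cap A\cap\Omega)\quad\text{for compact }A\subset\overline\Omega.\tag{10}$$

Moreover, $W(\bar c_n)/\varepsilon+\varepsilon|\nabla\bar c_n|^2\le(C/\varepsilon)\chi_{T_n}$ a.e.

### Step 4. Inserting the profiles

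In each ball $B$ use the profile from $w_i$ to $w_j$, of cracked type if the centre $x_0$ lies in $M$ and of intact type otherwise. Let

$$Q_B=\{|x'|<(1-\theta)r,\ |t|<\theta^2r\}\Subset B.$$

Choose smooth cut-off functions $\beta_1(x'),\beta_2(x')\in[0,1]$, independent of $n$, such that:

* $\beta_1=1$ for $|x'|\le(1-3\theta)r$, and $\beta_1$ has compact support in $\{|x'|<(1-2\theta)r\}$;
* $\beta_2=1$ for $|x'|\le(1-2\theta)r$, and $\beta_2$ has compact support in $\{|x'|<(1-\theta)r\}$.

In $Q_B$ define

$$c_n(x)=\beta_1Y_n(t)+(1-\beta_1)\,\bar c_n(x-\tau_n\beta_2e_d),\qquad\tilde z_n(x)=1-\beta_2\,(1-Z_n(t)).$$

Outside $\bigcup_BQ_B$ set $c_n=\bar c_n$ and $\tilde z_n=1$. The definitions agree near $\partial Q_B$. The functions $c_n$ are Lipschitz, uniformly bounded and $K$-valued, and $(c_n,\tilde z_n)\to(\hat c,1)$ in measure.

In $Q_B$ we have $c_n=c_B$ outside a layer
$$\Lambda_n^B=Q_B\cap\{|t-\tau_n\beta_2(x')|\le C\varepsilon\}.$$
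Since the cut-offs do not depend on $n$, for large $n$

$$|\nabla c_n|\le2\beta_1|Y_n'(t)|+C/\varepsilon,\qquad|\nabla\tilde z_n|\le C/\delta.\tag{11}$$

We estimate $F_n(c_n,\tilde z_n)$ in three regions.

*Outside the sets $Q_B$.* The compact set $A=\overline\Omega\setminus\bigcup_BQ_B$ is disjoint from $\Sigma$. By (9) and (10), the energy there is at most $C\theta$. This bound on the Cahn–Hilliard term holds whatever the damage variable is, since $\phi_n\le C$.

*In the core $Q_B\cap\{|x'|<(1-3\theta)r\}$.* Here $(c_n,\tilde z_n)=(Y_n,Z_n)(t)$ and $|\nabla t|^2\le1+\theta^2$. The energy is at most $(1+\theta^2)\,\omega_{d-1}r^{d-1}F_n(Y_n,Z_n;\mathbb R)$.

*In the rest of $Q_B$.* The base of this region has area at most $C\theta r^{d-1}$. We check that the energy on each vertical line is at most $C$. For the damage terms this follows from (P2) and (11). The Cahn–Hilliard term vanishes outside a segment of length $C\varepsilon$, and $\tilde z_n=Z_n(t)$ wherever $\beta_1\ne0$. By (11) it is therefore at most
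$$C+C\int\phi_n(Z_n)\,\varepsilon|Y_n'|^2\,dt\le C.$$

Summing, and using (P3) and (B4), we get

$$\limsup_nF_n(c_n,\tilde z_n;\Omega)\le\int_S(g+\zeta)\,d\mathcal H^{d-1}+C\theta.\tag{12}$$

### Step 5. Covering the rest of the crack

Put $\ell_n=\delta/(6L)$ and $R_n=\{x\in M:\operatorname{dist}(x,\Sigma)\ge\ell_n\}$. With $\operatorname{dist}(x,\emptyset)=\infty$, define

$$z_n=\min\big\{\tilde z_n,\ (\operatorname{dist}(\cdot,R_n)/\ell_n-2)^+\big\}.$$

We claim that

$$z_n=0\quad\text{on }M_n:=\{x\in\Omega:\operatorname{dist}(x,M)<2\ell_n\}.\tag{13}$$

Let $|x-y|<2\ell_n$ with $y\in M$. If $y\in R_n$, the claim is clear. Otherwise $y$ is within $\ell_n$ of some $\Sigma_B$. Then $y\in B$, so $B$ carries a cracked profile by (B1). The point $x$ lies in the core of $Q_B$, and $|t(x)|\le6\ell_n=\delta/L$. Hence $\tilde z_n(x)=0$ by (P4).

To estimate the cost of this change, take a maximal $\ell_n$-separated subset of $R_n$, with $N_n$ points. The balls of radius $\ell_n/2$ about these points are disjoint and miss $\Sigma$. Each contains a portion of $\Gamma$ of area at least a dimensional constant times $\ell_n^{d-1}$. Hence

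$$N_n\ell_n^{d-1}\le C\,\mathcal H^{d-1}\big(\{x\in\Gamma\setminus\Sigma:\operatorname{dist}(x,M)<\ell_n\}\big)\longrightarrow C\,\mathcal H^{d-1}(M\setminus\Sigma).$$

By (9), $N_n\delta^{d-1}\le C\theta$. The set $U_n=\{z_n<\tilde z_n\}$ is covered by $N_n$ balls of radius $4\ell_n$. So $z_n\to1$ in measure, and the damage terms on $U_n$ are at most $C|U_n|/\delta\le C\theta$.

On $U_n\cap Q_B$ we have $\tilde z_n>0$, so either $\beta_1=0$ or $Z_n(t)>0$. By (P1) and (11), $|\nabla c_n|\le C/\varepsilon$ a.e. there. Each covering ball meets at most one layer $\Lambda_n^B$, in a set of measure at most $C\varepsilon\delta^{d-1}$. The Cahn–Hilliard term on $U_n\cap\bigcup_BQ_B$ is therefore at most $CN_n\delta^{d-1}\le C\theta$. Outside the sets $Q_B$ it was bounded in Step 4.

Thus (12) also holds with $z_n$ in place of $\tilde z_n$.

### Step 6. The displacement

Let
$$u_n=v\,\min\{1,(\operatorname{dist}(\cdot,M)/\ell_n-1)^+\}\in W^{1,\infty}(\Omega;\mathbb R^d).$$
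Then $u_n=v$ outside $M_n$. With a constant $C'$ depending also on $v$ and $M$, we have $|M_n|\le C'\delta$ and $|\nabla u_n|\le C'/\delta$. By (13) and $\psi(0)=0$, the elastic energy on $M_n$ is $O(\eta_n\delta^{1-p})$, which tends to $0$. Dominated convergence on the complement gives
$$\mathrm{El}_n(c_n,u_n,z_n)\to\int_\Omega f(\hat c,e(v)).$$

Combining this with Step 5 and (8),

$$E''(\hat c,v,1)\le\int_\Omega f(\hat c,e(v))+\mathcal S(c,J_u)+\zeta\,\mathcal H^{d-1}(J_c\cup J_u)+C\theta.$$

As $\theta\to0$, (8) and (9) show that $(\hat c,v)\to(c,u)$ in measure and that the bulk term converges to $\int_\Omega f(c,e(u))$. Using the lower semicontinuity of $E''$ and then letting $\zeta\to0$, we obtain $E''(c,u,1)\le E(c,u,1)$. This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

### Proof of Corollary 2

Different pairs $(\sigma_{12},\gamma_{12})$ give different functionals, as one sees on a flat interface with and without a jump of $u$. By Theorem 1 and the subsequence property of Γ-convergence, $E_n$ Γ-converges to $E^{SW}$ exactly when every subsequential regime has $(\sigma_{12},\gamma_{12})=(\alpha,G)$.

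For $0<\rho<\infty$ and $\vartheta\in[0,1]$, Cauchy–Schwarz shows that the integrand of $\mathscr L_\rho$ is at least

$$2\sqrt{\phi^2W+\vartheta\rho\,\phi V}\;|c'|+2(1-\vartheta)\sqrt V\,|z'|.\tag{14}$$

Taking $\vartheta=0$ and arguing as for (4) gives $\sigma^0\le\sigma^\rho$. So the possibilities are:

* If $\rho<\infty$, then $\sigma^0\le\sigma_{12}\le\alpha$ and $\gamma_{12}=G$.
* If $\rho=\infty$ and $\kappa=0$, then $\sigma_{12}=\min\{\alpha,G\}$ and $\gamma_{12}=G$.
* If $\rho=\infty$ and $\kappa>0$, then $\gamma_{12}>G$.

For the last item, note that the steps of a chain from $0$ to $1$ cover $[0,1]$. A chain with $l$ cracks therefore costs at least

$$lG+\int_0^1\min\{2\sqrt W,k\}.\tag{15}$$

Since $\lambda_n\to0$, the third case occurs along a subsequence exactly when $\lambda_n\rho_n\not\to0$.

**(a)** Condition (NM) says that $\sigma^0=\alpha$, and it implies $\alpha\le G$. The claim follows from the list.

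**(b)** By the list, it suffices to prove the strict inequalities. Take $0\le\beta\in C_c^1(0,1)$, $\beta\not\equiv0$, and the curve $t\mapsto(t,1-s\beta(t))$ for small $s>0$. On the support of $\beta$, $W$ is bounded away from $0$ and $V=O(s^2)$. The length is
$$\alpha-2as\int_0^1\beta\sqrt W+O(s^2),$$
so $\sigma^\rho<\alpha$.

Next take a minimizing sequence of curves for $\sigma^\rho$, with $\min z\to s$. By (14) with $\vartheta=0$, we have $\sigma^\rho\ge2h(s)+\phi(s)\alpha$. Since $\sigma^\rho<\alpha\le G$, it follows that $0<s<1$. Hence there are $b>0$ and $0<\tau_0<\min\{s,1-s\}$ such that
$$\phi^2W+\vartheta\rho\,\phi V\ge(\phi+b\vartheta)^2W\qquad\text{for }|z-s|\le\tau_0,\quad c,\vartheta\in[0,1].$$

Choose $\tau\in(0,\tau_0]$ with $2(h(s)-h(s+\tau))<b\alpha$. Then choose $\vartheta\in(0,1)$ with $\phi(s)+b\vartheta<\phi(s+\tau)$. Use (14) with this $\vartheta$ where $z\le s+\tau$, and with $\vartheta=0$ elsewhere. In the limit,

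$$\sigma^\rho\ge(\phi(s)+b\vartheta)\alpha+2h(s)-2\vartheta\big(h(s)-h(s+\tau)\big)>\phi(s)\alpha+2h(s)\ge\sigma^0.$$

**(c)** For $l=1$, the bound (15) is attained by taking $b_1^\pm$ to be the endpoints of the interval $[0,1]\cap\{2\sqrt W>k\}$, or $b_1^\pm=0$ if it is empty. The chain with $l=0$ costs $\alpha$. ∎

### Proof of Corollary 3

Since $K$ is compact, the constraint passes to limits in measure. We only need to correct the mass of a recovery sequence $(c_n,u_n,z_n)$ for an admissible pair $(c,u)$ of finite energy.

Let $X$ be the linear span of $K-\bar m$. Write $\bar m=\sum_j\mu_jw_j$ as a convex combination with all $\mu_j>0$. There are continuous functions $s_j$ on $X$ with
$$0\le s_j(y)\le C|y|,\qquad\sum_js_j(y)(w_j-\bar m)=y.$$
To get them, take a linear solution and add a large multiple of $|y|\mu_j$.

Let $m_i=|\{c=w_i\}|/|\Omega|$. For all $i$ with $m_i>0$ and all $j$, choose distinct density points $x_{ij}\in\Omega$ of $\{c=w_i\}$. For small $y\in X$, let $B_{ij}(y)$ be the ball about $x_{ij}$ of volume $m_is_j(y)$. In that ball replace $c_n$ by
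$$(1-\beta)c_n+\beta w_j,\qquad\beta=\min\{1,\operatorname{dist}(\cdot,\partial B_{ij}(y))/\varepsilon\}.$$
Call the result $c_n^y$.

The maps $\Psi_n(y)=\int_\Omega(c_n^y-\bar m)\in X$ are continuous. Near $0$ they converge uniformly to
$$\sum_{i,j}\int_{B_{ij}(y)}(w_j-c)=\sum_{i,j}m_is_j(y)(w_j-w_i)+o(|y|)=y+o(|y|).$$
So $y\mapsto y-\Psi_n(y)$ maps any fixed small closed ball about $0$ into itself for large $n$. Brouwer's theorem gives $y_n\to0$ with $\Psi_n(y_n)=0$.

Let $U_r=\bigcup\overline{B(x_{ij},r)}$ with $r$ small. For large $n$, passing from $c_n$ to $c_n^{y_n}$ increases the energy by at most
$$C\big(E_n(U_r)+|U_r|+|y_n|^{(d-1)/d}\big),$$
where $E_n(U_r)$ is the energy of the original triple in $U_r$. The lower bound in the Lipschitz set $\Omega\setminus U_r$ shows that $\limsup_nE_n(U_r)$ is at most the limit energy of $(c,u)$ in $U_r$. This tends to $0$ with $r$, because $d\ge2$. Hence $(c_n^{y_n},u_n,z_n)$ is a constrained recovery sequence.

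The convergence of infima and of almost minimizers now follows from assertions 1 and 2 of Theorem 1, since $\sigma_{ij}\le\gamma_{ij}$ implies $\mathcal S(c,J_u\cup\partial^*\mathcal P)\ge\mathcal S(c,J_u)$. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[AT] L. Ambrosio, V. M. Tortorelli, Approximation of functionals depending on jumps by elliptic functionals via Γ-convergence, *Comm. Pure Appl. Math.* 43 (1990), 999–1036.

[B] S. Baldo, Minimal interface criterion for phase transitions in mixtures of Cahn–Hilliard fluids, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 7 (1990), 67–90.

[C] A. Chambolle, An approximation result for special functions with bounded deformation, *J. Math. Pures Appl.* 83 (2004), 929–954.

[CC1] A. Chambolle, V. Crismale, A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies, *Arch. Ration. Mech. Anal.* 232 (2019), 1329–1378.

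[CC2] A. Chambolle, V. Crismale, Equilibrium configurations for nonhomogeneous linearly elastic materials with surface discontinuities, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 24 (2023), 1575–1610.

[DM] G. Dal Maso, Generalised functions of bounded deformation, *J. Eur. Math. Soc.* 15 (2013), 1943–1997.

[FI] M. Focardi, F. Iurlano, Asymptotic analysis of Ambrosio–Tortorelli energies in linearized elasticity, *SIAM J. Math. Anal.* 46 (2014), 2936–2955.

[I] F. Iurlano, A density result for GSBD and its application to the approximation of brittle fracture energies, *Calc. Var. Partial Differential Equations* 51 (2014), 315–342.

[M] L. Modica, The gradient theory of phase transitions and the minimal interface criterion, *Arch. Ration. Mech. Anal.* 98 (1987), 123–142.

[SW] K. Stinson, S. Wittig, An elliptic approximation for phase separation in a fractured material, *Adv. Calc. Var.*, doi:10.1515/acv-2024-0093; arXiv:2408.03776.
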